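\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem*{theoremA}{Theorem~A}
\newtheorem{assump}[theor]{Assumption}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{prop}[theor]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theor]{Definition}
\newtheorem{rem}[theor]{Remark}
\newtheorem{alg}{Algorithm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\rn}{\mathrm{n}}
\newcommand{\ck}{\mathsf{t}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\D}[2]{|{#1}\,{#2}|}
\newcommand{\step}[1]{\medskip\noindent\underline{#1.}\ }

\title{Recognizing Manifoldlike Causal Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

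\begin{abstract}
A causal set is a discrete partial order that is meant to stand in for a spacetime. The standard way to produce one is to sample points from a Lorentzian manifold and keep only their causal relations. Almost no partial order looks like such a sample. The inverse problem of causal set theory asks for a criterion, stated in terms of the order alone, that singles out those which do.

Recent work of M\"uller, Braun and Madsen shows in several senses that the spacetime behind a causal set is unique. These results assume that such a spacetime exists.

Here we prove existence. Up to coarse-graining, we solve the inverse problem for spatially compact globally hyperbolic spacetimes of bounded geometry, in every dimension. We give an explicit polynomial-time test that accepts every faithfully embedded causal set. If an arbitrary partial order passes the test, then there is a smooth spacetime of bounded geometry whose Poisson sprinkling is close in total variation to a random subset of the order of polynomial size. The test finds neighborhoods inside a partial order by adapting the cluster-difference method of Huang, Jiradilok and Mossel for random geometric graphs.
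\end{abstract}

\maketitle

\section{Introduction}

Partial orders give an economical description of spacetime. In dimension at least three, the causal structure of a distinguishing Lorentzian manifold fixes the metric up to a conformal factor~\cite{HKM76,Mal77}, and the volume measure fixes that factor. Causal set theory~\cite{BLMS87} builds on this by replacing spacetime with a locally finite partial order, and volume with counting; see the survey~\cite{Sur19}.

The theory matches a causal set with a spacetime through a \emph{faithful embedding}: the order must be the causal order, and the number of elements in a region must be proportional to its volume. It is enough to embed a \emph{coarse-graining}, that is, a random subset of the causal set. The model example is a \emph{sprinkling}, a Poisson process equipped with the causal order. It is the Lorentzian counterpart of a random geometric graph.

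This correspondence raises a uniqueness question and an existence question. Uniqueness is known as the Hauptvermutung, and there has been much recent progress on it. M\"uller~\cite{Mul25} proved some formulations and disproved others. Mondino and S\"amann~\cite{MS25} proved uniqueness of smooth limits. Braun~\cite{Bra25} showed that the laws of the sampled orders determine the spacetime. Madsen~\cite{Mad26a} obtained an approximate isometry at finite density, for embeddings that also control longest chains.

The existence question is what Smolin~\cite{Smo06} calls the \emph{inverse problem for causal sets}; see also~\cite{WH20}.
\begin{quote}
Characterize, using only the order relation, the causal sets that approximate a spacetime.
\end{quote}
Some criterion is needed, since almost every finite order has just three layers~\cite{KR75}. Several necessary conditions are known. They are based on dimension estimators~\cite{Myr78,Mey88}, on homology~\cite{MRS09}, and on the abundances of small intervals~\cite{GS13}. There are also procedures for placing a causal set in Minkowski space~\cite{Hen06,Joh22} and for recovering curvature from order and counts~\cite{Mad26b}. To our knowledge, no intrinsic condition satisfied by sprinklings of general curved spacetimes has been proved to force the existence of a spacetime.

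\subsection{Our contributions and comparison to prior work}
We give such a condition, together with an algorithm for it. The precise statements are Theorems~\ref{thm:complete} and~\ref{thm:sound}.

\begin{theoremA}[Informal]
Fix a dimension $d\ge2$ and bounds on the geometry. There is a polynomial-time test on finite partial orders with the following properties at large density $\rho$.
\begin{enumerate}
\item Every causal set that embeds faithfully in a spatially compact globally hyperbolic spacetime obeying the bounds is accepted.
\item For every accepted order there is a smooth spacetime of the same kind, with bounds independent of $\rho$, such that the coarse-graining of the order to density $\rho^{1/(3d+4)}$ is within $o(1)$ in total variation of a sprinkling of that spacetime.
\end{enumerate}
\end{theoremA}

The result differs from earlier work in the following ways.
\begin{itemize}
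\item \underline{Existence vs.\ uniqueness.} In part (2) the input is an abstract partial order. The manifold, its smooth structure and its metric are all constructed.
\item \underline{Curvature and topology.} The procedures of~\cite{Hen06,Joh22} have a flat target. Here the metric and the topology of space are unknown, and the constructed metric has bounded curvature.
\item \underline{Lorentzian signature.} Fefferman, Ivanov, Kurylev, Lassas and Narayanan~\cite{FIKLN20} characterized the metric spaces that approximate Riemannian manifolds of bounded geometry. Their conditions concern small metric balls. A partial order comes with no such balls, and we must first find them.
\item \underline{Efficiency.} The test does not search over spacetimes or over embeddings. It counts intervals, enumerates $(d+1)$-tuples of elements, and solves one linear program.
\end{itemize}
We do not decide whether the whole order, without coarse-graining, embeds exactly. We also do not claim that the exponent $1/(3d+4)$ is optimal.

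\subsection{Formal definitions and statements}
Fix $d\ge2$. For $v=(v^0,\vec v)\in\R^d$ let $|v|$ be the Euclidean norm, let $\eta(v,v)=-(v^0)^2+|\vec v|^2$, and put
\[
\gap(v):=v^0-|\vec v|.
\]
The Minkowski diamond from $u$ to $u+v$ has volume $V_\eta(u,u+v)=\omega_d\,(-\eta(v,v))^{d/2}$ if $\gap(v)\ge0$, and $0$ otherwise. Here $\omega_d$ is a dimensional constant. We write $B(R)$ for the open Euclidean ball of radius $R$ about $0$.

A \emph{slab} is a compact smooth Lorentzian $d$-manifold $(M,g)$ with a smooth function $t:M\to[0,1]$ whose gradient is timelike and for which $\partial M=t^{-1}\{0,1\}$. Time is oriented so that $t$ increases to the future. The gradient flow identifies $M$ with $[0,1]\times\Sigma$, where $\Sigma$ is closed, and $g=-\beta\,dt^2+\gamma_t$. The level sets of $t$ are Cauchy surfaces. Norms, lengths and the distance $\D xy$ refer to the Riemannian metric $\hat g=\beta\,dt^2+\gamma_t$. The symbols $\nabla$, $\mathrm{Rm}$ and $\vol$ refer to $g$.

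\begin{assump}[Bounded geometry]\label{ass:slab}
A \emph{$\Lambda$-slab} is a connected slab with
\[
\Lambda^{-1}\le\beta\le\Lambda,\qquad |\mathrm{Rm}|,\ |\nabla^2t|,\ |\nabla^3t|\le\Lambda,\qquad \operatorname{diam}M\le\Lambda,\qquad \vol M\ge\Lambda^{-1}.
\]
\end{assump}

Every connected slab is a $\Lambda$-slab for some $\Lambda$. We write $x\le y$ for the causal relation, $J^\pm(x)$ for the causal future and past, $J(x,y)=J^+(x)\cap J^-(y)$, and $V(x,y)=\vol J(x,y)$.

\begin{defi}[Faithful embedding, sprinkling, coarse-graining]
A \emph{causal set} is a finite partial order $(\bP,\preceq)$ together with a number $\rho>0$, its density. A map $f:\bP\to M$ is \emph{$\varepsilon$-faithful} if $a\preceq b\Leftrightarrow f(a)\le f(b)$, and if
\begin{equation}\label{eq:faithful}
\big|\rho^{-1}|f^{-1}(J)|-\vol J\big|\le\varepsilon\sqrt{\vol J}+\varepsilon^2
\end{equation}
for every set $J$ of the form $J^+(x)$, $J^-(y)$ or $J(x,y)$. The \emph{sprinkling} of $M$ at density $\rho$ is a Poisson process of intensity $\rho\vol$ with the order $\le$. The \emph{coarse-graining} of $\bP$ to density $\rho'\le\rho$ keeps each element independently with probability $\rho'/\rho$.
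\end{defi}

With high probability a sprinkling is faithful with $\varepsilon=O(\sqrt{\log\rho/\rho})$; see Lemma~\ref{lem:poisson}. The next two definitions make no reference to a manifold.

\begin{defi}[Difference distance]
For $a,b\in\bP$ let $\rn(a,b):=\rho^{-1}|\{c:a\preceq c\preceq b\}|$ and
\[
\psi(a,b):=\max_{z\in\bP}\ \max\big\{|\rn(z,a)-\rn(z,b)|,\ |\rn(a,z)-\rn(b,z)|\big\}.
\]
This is a pseudometric. Given a scale $h>0$, the \emph{fine cluster} of $a$ is $W_a:=\{b:\psi(a,b)\le h\}$.
\end{defi}

\begin{defi}[Atlas]\label{def:atlas}
A \emph{$(K,h)$-atlas} consists of a set $\bP_*\subseteq\bP$, maps $\phi_a:W_a\to\R^d$ with $\phi_a(a)=0$ for $a\in\bP_*$, and a \emph{clock} $\ck:\bP\to\R$. We write $\bP_I=\ck^{-1}(I)$ and $\bP^\circ=\bP_{[h,1-h]}$. The following must hold for every $a\in\bP_*$.
\begin{enumerate}
\item[(A1)] \emph{Flat counts.} For $b,c\in W_a$ we have $|\rn(b,c)-V_\eta(\phi_a(b),\phi_a(c))|\le Kh^{d+2}$. Each of $\psi(b,c)$ and $|\phi_a(b)-\phi_a(c)|$ is at most $K$ times the other plus $Kh^3$.
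\item[(A2)] \emph{Uniformity.} Consider half-open grid cubes $Q\subseteq B(h/K)$. For the grid of side $h^2$ we have $\big||\phi_a^{-1}(Q)|-\rho h^{2d}\big|\le Kh\cdot\rho h^{2d}$. For the grid of side $Kh^3$ we have $\phi_a^{-1}(Q)\ne\varnothing$.
\item[(A3)] \emph{Clock.} There is a polynomial $q_a$ of degree at most two with $|\ck-q_a\circ\phi_a|\le Kh^3$ on $W_a$. Its nonconstant coefficients are bounded by $K$, and $\partial_0q_a(0)\ge|\vec\partial q_a(0)|+1/K$.
\item[(A4)] \emph{Local order.} If $b\in W_a$ and $\gap\phi_a(b)\ge Kh^3$, then $a\preceq b$.
\end{enumerate}
A \emph{step} is a pair $(a,b)$ in $\bP_*$ with $b\in W_a$ and $|\phi_a(b)|\le h/K^6$. It is \emph{forward} if $\gap\phi_a(b)\ge-Kh^3$. There are two global requirements.
\begin{enumerate}
\item[(A5)] \emph{Paths.} If $a\preceq b$ in $\bP^\circ$, then at most $K^7/h$ forward steps lead from $a$ to $b$. Any two elements of $\bP_{[1/3,2/3]}$ are joined by at most $K^7/h$ steps inside $\bP^\circ$.
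\item[(A6)] \emph{Size.} $\bP_{[-h,1+h]}\subseteq\bP_*$, $\ \rho/K\le|\bP|\le K\rho$, and $|\bP\setminus\bP_{[2h,1-2h]}|\le Kh\rho$.
\end{enumerate}
We always assume that $K$ exceeds a large constant depending on $d$.
\end{defi}

\begin{theor}[Recognition]\label{thm:complete}
For all $d$ and $\Lambda$ there are $K$ and $h_0>0$ such that the following holds. Given $(\bP,\rho,h)$, Algorithm~\ref{alg:atlas} runs in polynomial time and either rejects or returns a $(K,h)$-atlas. It does not reject if $\bP$ has an $\varepsilon$-faithful embedding in some $\Lambda$-slab and $\varepsilon^{2/(3d+2)}\le h\le h_0$.
\end{theor}

\begin{theor}[Existence]\label{thm:sound}
For all $d$ and $K$ there are $\Lambda'$, $C$ and $h_1>0$ such that the following holds. Let $\bP$ be any causal set with a $(K,h)$-atlas, where $h\le h_1$. Then there is a $\Lambda'$-slab $M$ such that, for every $\rho'\le\rho$, the coarse-graining of $\bP$ to density $\rho'$ and the sprinkling of $M$ at density $\rho'$ can be coupled to be isomorphic with probability at least $1-C\rho'h$.
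\end{theor}

Together they give a characterization.

\begin{cor}\label{cor:iff}
Let $\bP_j$ be causal sets with densities $\rho_j\to\infty$. For $\alpha\in(0,1]$ let $\bP_j^\alpha$ be the coarse-graining to density $\rho_j'=\rho_j^\alpha$. The following are equivalent.
\begin{enumerate}
\item[(i)] For some $\alpha$ and $\Lambda$, with probability tending to one, $\bP_j^\alpha$ has a $\Lambda(\log\rho'_j/\rho'_j)^{1/2}$-faithful embedding in a $\Lambda$-slab.
\item[(ii)] For some $\alpha$ and $\Lambda$, with probability tending to one, Algorithm~\ref{alg:atlas} accepts $\bP_j^\alpha$ at the scale $h=\lceil(\rho_j')^{1/(3d+3)}\rceil^{-1}$.
\end{enumerate}
\end{cor}

\subsection{Ideas from the proof}

\subsubsection{Finding neighborhoods}
One would like to say that a causal set is manifoldlike when its small pieces look like Minkowski space. The obvious pieces are intervals with few elements, but these need not be small. Two nearly null-related points can lie at opposite ends of the spacetime and have nothing between them.

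\step{Differences of counts in \cite{HJM25}}
Huang, Jiradilok and Mossel~\cite{HJM25} recover Riemannian distances from a random geometric graph. The edge count from a vertex to a cluster of constant radius is a poor distance estimate, because the radius biases it. They observe that the \emph{difference} of the counts from two vertices does not suffer from this bias. A few coarse clusters therefore give the distance between two vertices up to a constant factor, down to a fluctuation scale that does not depend on the dimension. In a second stage they use this estimate to cut out a fine cluster around each vertex.

\step{Our approach}
We take the future and the past of an element $z$ as coarse clusters. Then $\rn(z,a)$ is a normalized edge count between $a$ and the future of $z$, and $\psi$ is the largest difference of such counts. Stage~1 shows that $\psi$ is comparable to the Riemannian distance $\D xy$, up to an additive error $O(\varepsilon)$. The upper bound holds for every $z$, even beyond conjugate points, so we need not identify the well-placed clusters. The definition of $\psi$ is also close to the strong metric of Noldus~\cite{Nol04}, which uses time separations, and to the volume metrics in~\cite{Mul25}.

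In Stage~2 we work inside a fine cluster. There, counts give proper times~\cite{Myr78}, and proper times give coordinates by trilateration, as in~\cite{Joh22,Mad26a}. Once these coordinates are known, finding a clock is a linear program.

\subsubsection{Building the spacetime}
For an abstract order with an atlas, neighboring charts differ by an affine, almost Lorentzian map, with relative error $h^2$. We glue the charts inside a large Euclidean space. This follows the strategy of~\cite{FIKLN20}, and the manifold is defined as a zero set in the manner of~\cite{FMN16}. A relative error $h^2$ at scale $h$ costs only bounded curvature.

Long relations need a separate argument, because a nearly null relation need not factor into short ones. Condition (A5) only asks it to factor into short \emph{almost causal} steps. We show that the errors of these steps add up and do not multiply. The order is then correct outside a layer of width $O(h^2)$ around the light cones, and a sparse random subset has no pair in that layer.

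\step{Outline of the paper}
\begin{itemize}
\item Section~\ref{sec:basic} collects basic facts on slabs, and Section~\ref{sec:cone} compares light cones.
\item Sections~\ref{sec:one} and~\ref{sec:two} carry out the two stages and prove Theorem~\ref{thm:complete}.
\item Section~\ref{sec:glue} builds a manifold from an atlas.
\item Section~\ref{sec:final} proves Theorem~\ref{thm:sound} and Corollary~\ref{cor:iff}.
\item Appendix~\ref{app} proves two standard lemmas.
\end{itemize}

\section{Basic notions and events}\label{sec:basic}

In Sections~\ref{sec:basic}--\ref{sec:two} and in the appendix, $M$ is a $\Lambda$-slab. The constants $C$, and those in $O(\cdot)$, depend only on $d$ and $\Lambda$ unless stated otherwise, and may change from line to line. We write $x=(t(x),\bar x)\in[0,1]\times\Sigma$ and $x+s\partial_t=(t(x)+s,\bar x)$. Causal curves are future directed. Every statement has a time-reversed version, which we use freely.

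\begin{lemma}[Coordinates]\label{lem:coord}
\leavevmode
\begin{enumerate}
\item[(i)] The metric $\hat g$ is within a factor $C$ of $dt^2+\gamma_0$, and $\pm\partial_t(\gamma/\beta)\le C\gamma/\beta$. This uses only the bounds on $\beta$ and $\nabla^2t$.
\item[(ii)] We have $\vol M\le C$. Each point of $\Sigma$ is the center of a chart of radius $1/C$ such that $g$, $g^{-1}$ and $\partial g$ are bounded by $C$ in the resulting product chart of $M$.
\item[(iii)] Let $R\le1/C$, and let $x$ be at distance at least $CR$ from $\partial M$. There are $C$-bi-Lipschitz coordinates centered at $x$, with range $B(R)$, that cover the ball of radius $R/C$ about $x$. In them $\partial_0$ points to the future, $g=\eta+O(R^2)$, and $t$ is within $O(R^3)$ of its quadratic Taylor polynomial, whose coefficients are $O(1)$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Faithfulness event]\label{lem:poisson}
For $\rho\ge2$, with probability at least $1-1/\rho$, the inclusion of the sprinkling of $M$ at density $\rho$ is $C\sqrt{\log\rho/\rho}$-faithful.
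\end{lemma}

Both proofs are postponed to Appendix~\ref{app}. Lemma~\ref{lem:coord} gives two facts that we use repeatedly:
\begin{equation}\label{eq:basic}
\begin{gathered}
\text{a causal curve from $x$ to $y$ has length at most }C(t(y)-t(x)),\\
V(x,x+s\partial_t)\ge s^d/C.
\end{gathered}
\end{equation}

\begin{lemma}[Point counts]\label{lem:dense}
Let $f$ be $\varepsilon$-faithful, with $\varepsilon\le1/C$, and put $\ell=\varepsilon^{2/d}$.
\begin{enumerate}
\item[(i)] The set $f(\bP)$ is $C\ell$-dense in $M$. Minimal elements $z$ of $\bP$ have $t(f(z))\le C\ell$.
\item[(ii)] For $\ell\le s\le1/2$, at most $Cs\rho$ elements have $t\circ f\le s$. Also $\rho/C\le|\bP|\le C\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:faithful}, a diamond of volume at least $4\varepsilon^2$ meets $f(\bP)$. With \eqref{eq:basic} this gives (i). The layer $\{t\le s\}$ is covered by $Cs^{1-d}$ sets $J^-(y)$ with $t(y)=2s$, each of volume at most $Cs^d$. This gives the first claim of (ii). Taking $s=1/2$ and reversing time gives $|\bP|\le C\rho$. One diamond of volume at least $1/C$ gives $|\bP|\ge\rho/C$.
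\end{proof}

\section{Cone comparison}\label{sec:cone}

We need a way to move causal curves that is unaffected by caustics. A shift in time does this; compare the push-up arguments of~\cite{CG12}. Let $A\ge1$ be a constant with $\pm\partial_t(\gamma/\beta)\le A\gamma/\beta$, and put
\[
D_sx:=x-se^{A(1-t(x))}\partial_t .
\]

\begin{lemma}[Time shift]\label{lem:shift}
Let $0\le s,\delta\le1/C$. Provided that the shifted points lie in $M$,
\[
x\le y\ \Rightarrow\ D_sx\le D_sy,\qquad D_{s+2\delta}x\le D_s(x-\delta\partial_t),\qquad D_{s+\delta}x+\delta\partial_t\le D_sx .
\]
\end{lemma}

\begin{proof}
A vector $\partial_t+\xi$ with $\xi\in T\Sigma$ is causal exactly when $|\xi|_{\gamma/\beta}\le1$. Put $\varphi=se^{A(1-t)}$, so that $A\varphi\le1$. The map $D_s$ sends this vector to $(1+A\varphi)\partial_t+\xi$, based at time $t-\varphi$. There $|\xi|_{\gamma/\beta}\le e^{A\varphi/2}\le1+A\varphi$. So $D_s$ maps causal curves to causal curves. The other two claims compare points on one vertical line and follow from the definition.
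\end{proof}

Define the \emph{slack} of a pair of points by
\[
\Delta(x,y):=\sup\{s\in[0,1]:(s,\bar x)\le y\}-t(x),\qquad \sup\varnothing:=0 .
\]

\begin{lemma}[Slack]\label{lem:slack}
We have $\Delta(x,y)>0\Rightarrow x\le y\Rightarrow\Delta(x,y)\ge0$, and $\vol\{x:|\Delta(x,y)|\le s\}\le Cs$. The functions $\Delta$ and $V$ are $C$-Lipschitz in each variable.
\end{lemma}

\begin{proof}
The implications hold because vertical lines are timelike. The set $\{|\Delta(\cdot,y)|\le s\}$ meets each vertical line in a $t$-interval of length at most $2s$, which bounds its volume.

Let $\D y{y'}\le s$, with $s$ small. By Lemma~\ref{lem:coord}(i), $y-Cs\partial_t\le y'$ whenever the left side lies in $M$. This already shows that $\Delta$ is Lipschitz in its first variable. If moreover $x\le y$ and $t(x)\ge Ce^As$, then
\[
x-Ce^As\partial_t\le D_{Cs}x\le D_{Cs}y\le y' .
\]
Hence $\Delta(\cdot,y')\ge\Delta(\cdot,y)-Ce^As$. (If the supremum for $y$ is at most $Ce^As$, this inequality is trivial.) So $\Delta$ is Lipschitz in its second variable as well.

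It follows that $J^-(y)\triangle J^-(y')\subseteq\{|\Delta(\cdot,y)|\le Cs\}$. Thus $|V(z,y)-V(z,y')|\le Cs$ for every $z$. The first variable of $V$ is handled by time reversal.
\end{proof}

At small scales we compare with constant cones.

\begin{lemma}[Almost flat coordinates]\label{lem:flat}
Suppose $g=\eta+O(h^2)$ on a convex coordinate domain of diameter $O(h)$, with $\partial_0$ future directed and $h$ small. Let $x,y$ be points of the domain.
\begin{enumerate}
\item[(i)] If $\gap(y-x)\ge Ch^3$, the segment from $x$ to $y$ is causal. If a causal curve in the domain leads from $x$ to $y$, then $\gap(y-x)\ge-Ch^3$.
\item[(ii)] Suppose the domain contains all causal curves from $x$ to $y$, for both $g$ and $\eta$. Then $J(x,y)$ lies between the diamonds of the two constant cones $|\vec v|\le(1\pm Ch^2)v^0$, and $V(x,y)=V_\eta(x,y)+O(h^{d+2})$.
\end{enumerate}
The constants depend only on $d$ and on those in the hypothesis.
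\end{lemma}

\begin{proof}
At every point the causal cone of $g$ lies between these two convex cones. This gives (i) and the inclusions in (ii). For $v^0\ge0$, the diamond from $0$ to $v$ for the cone of slope $\lambda$ has Lebesgue measure $\omega_d\lambda^{-1}(\lambda^2(v^0)^2-|\vec v|^2)_+^{d/2}$. Since $d\ge2$, this is Lipschitz in $\lambda$ near $1$ with constant $O(h^d)$. Finally, the density of $\vol$ is $1+O(h^2)$.
\end{proof}

\section{Stage 1: Distances from differences of counts}\label{sec:one}

The aim of this section is the following multiplicative estimate.

\begin{prop}\label{prop:psi}
If $f:\bP\to M$ is $\varepsilon$-faithful and $\varepsilon\le1/C$, then for all $a,b\in\bP$
\[
C^{-1}\D{f(a)}{f(b)}-C\varepsilon\ \le\ \psi(a,b)\ \le\ C\D{f(a)}{f(b)}+C\varepsilon .
\]
\end{prop}

\begin{proof}
Since $f$ preserves and reflects the order, \eqref{eq:faithful} gives $\rn(z,a)=V(f(z),f(a))+O(\varepsilon)$ for all pairs. The upper bound now follows from Lemma~\ref{lem:slack}.

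For the lower bound, name the two points $x$ and $y$ so that $t(x)\le t(y)$. It suffices to find $p\in f(\bP)$ for which $V(p,\cdot)$ or $V(\cdot,p)$ differs at $x$ and $y$ by at least $\D xy/C$. Let $s$ be a small constant, fixed in the next step. We take $\varepsilon$ small in terms of $s$.

\step{Nearby points}
Suppose $0<\D xy\le s^2$. Reversing time and exchanging the points if necessary, we may assume $t(x)\ge1/3$. Take a product chart and normalize it affinely, keeping its product form, so that $x=0$ and $g(0)=\eta$. Let $v$ be the coordinate vector of $y$. Then $v^0\ge0$, and $|v|$ is comparable to $\D xy$.

The vector $w_*=(1,-\vec v/(2|v|))$ satisfies $\eta(v,w_*)\le-|v|/2$. By Lemma~\ref{lem:dense} there is $p=-sw\in f(\bP)$ with $|w-w_*|\le1/10$. Then $w$ is uniformly timelike, $V(p,x)\ge s^d/C$, and $\eta(v,w)\le-|v|/3$. Put
\[
\mu:=-\frac{\eta(v,w)}{s\,(w^0)^2},\qquad\text{so that}\qquad \frac{|v|}{Cs}\le\mu\le\frac{C|v|}{s}\le Cs .
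\]
Let $e_0=(1,\vec0)$. The vector $v-\mu sw^0e_0$ is $\eta$-orthogonal to $w$. It therefore equals $\Omega(sw)$ for some $\eta$-antisymmetric matrix $\Omega$ with $\|\Omega\|\le C\mu$. The affine map
\[
F(u):=u+(\Omega+\mu e_0e_0^\top)(u-p)
\]
fixes $p$ and sends $x$ to $y$. It maps a causal curve from $p$ to $x$ to a curve from $p$ to $y$ along which $t$ increases, so the image stays in $M$.

On $J(p,x)\subseteq B(Cs)$ we have $g=\eta+O(s)$ and $|F(u)-u|\le Cs\mu$. Since $\partial g$ is bounded and $\operatorname{tr}\Omega=0$,
\[
F^*g=g-2\mu\,(du^0)^2+O(s\mu),\qquad F^*\vol=(1+\mu+O(s\mu))\vol .
\]
Fix $s$ small. The first identity shows that $F$ maps causal vectors to causal vectors, so $F(J(p,x))\subseteq J(p,y)$. The second then gives
\[
V(p,y)\ge(1+\mu/2)\,V(p,x)\ge V(p,x)+s^{d-1}|v|/C .
\]

\step{Distant points}
Suppose $\D xy>s^2$, and let $s'$ be a constant much smaller than $s^2$. If $t(y)\ge1/2$, choose $p\in f(\bP)$ within $C\ell$ of $y-s'\partial_t$. Then $V(p,y)\ge(s')^d/C$. On the other hand $V(p,x)=0$, because $p\le x$ would give $\D xy\le Cs'$ by \eqref{eq:basic}. If $t(y)<1/2$, argue in the same way with $V(\cdot,p)$ and a point $p$ near $x+s'\partial_t$. Since $\D xy\le\Lambda$, the lower bound follows.
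\end{proof}

\section{Stage 2: Charts on fine clusters}\label{sec:two}

\subsection{Trilateration}
Put $\sigma(b,c):=-h^{-2}(\rn(b,c)/\omega_d)^{2/d}$. Given \emph{anchors} $z_0,\dots,z_d\in\bP$, define a symmetric $d\times d$ matrix $G$ and vectors $p(c)\in\R^d$ by $G_{ii}=\sigma(z_0,z_i)$ and
\begin{align*}
G_{ij}&=\tfrac12\big(\sigma(z_0,z_i)+\sigma(z_0,z_j)-\sigma(z_i,z_j)\big)\qquad(1\le i<j\le d),\\
p_i(c)&=\tfrac12\big(\sigma(z_0,z_i)+\sigma(z_0,c)-\sigma(z_i,c)\big).
\end{align*}
The next lemma holds in any causal set, and we use it for both main theorems.

\begin{lemma}\label{lem:tri}
Let $X\subseteq\bP$, and let $c\mapsto x_c\in B(L)$ be defined on $X\cup\{z_0,\dots,z_d\}$. Suppose that every pair $(b,c)$ of the form $(z_i,z_j)$ with $i<j$, or $(z_i,c)$ with $c\in X$, satisfies
\[
h^{-d}\rn(b,c)\ge1/L,\qquad |h^{-d}\rn(b,c)-V_\eta(x_b,x_c)|\le Lh^2 .
\]
Let $Z$ be the matrix with columns $x_{z_i}-x_{z_0}$, and suppose $|\det G|\ge1/L$ or $|\det Z|\ge1/L$. If $h$ is small, then the columns of $Z$ are future timelike, $Z^{-1}$ and $G^{-1}$ are $O(1)$, and
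\[
G=Z^\top\eta Z+O(h^2),\qquad x_c=x_{z_0}+ZG^{-1}p(c)+O(h^2)\quad(c\in X).
\]
The constants depend only on $d$ and $L$.
\end{lemma}

\begin{proof}
For each listed pair $V_\eta(x_b,x_c)\ge1/(2L)$. Hence $x_c-x_b$ is uniformly future timelike, and $\sigma(b,c)=\eta(x_c-x_b,x_c-x_b)+O(h^2)$. Polarization gives the formula for $G$, and also $p(c)=Z^\top\eta(x_c-x_{z_0})+O(h^2)$. In particular $|\det G|=|\det Z|^2+O(h^2)$, so both matrices have bounded inverses. Solving for $x_c$ gives the last formula.
\end{proof}

We fix affinely independent points $z_0^*,\dots,z_d^*\in B(1/2)$ such that $z_0^*,\dots,z_d^*,0$ is a timelike chain. They are obtained by perturbing points on the negative time axis.

\subsection{The algorithm}
The constants $L_0,\dots,L_4,K$ below are chosen in this order, each large in terms of $d$, $\Lambda$ and the previous ones.

\begin{alg}[\texttt{find-atlas}]\label{alg:atlas}
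The input is $(\bP,\rho,h)$. The algorithm rejects if $h<1/|\bP|$ or if any step fails.

\emph{Step 1.} Compute $\rn$, $\psi$ and the clusters $W_a$. Let $\lambda_-(a)$ and $\lambda_+(a)$ be the $\psi$-distances from $a$ to the set of minimal elements and to the set of maximal elements. Put
\[
\bP_*=\{a:\lambda_-(a)\ge L_2h\text{ and }\lambda_+(a)\ge L_2h\}.
\]

\emph{Step 2.} For each $a\in\bP_*$ find anchors with $\psi(a,z_i)\le L_1h$ and $|\det G|\ge1$, such that $\rn(z_i,z_j)\ge h^d$ for $i<j$ and $\rn(z_i,c)\ge h^d$ for all $c\in W_a$. By diagonalizing, write $G=Y^\top\eta Y$, where $\|Y\|^2=\|G\|$ and the first column of $Y$ is future directed. Put
\[
\phi_a(c)=h\,YG^{-1}\big(p(c)-p(a)\big)\qquad(c\in W_a).
\]

\emph{Step 3.} Find a function $\mathsf s:\bP\to\R$ that satisfies (A3) with $L_3$ in place of $K$, and
\begin{equation}\label{eq:lp}
\frac{\lambda_--h}{L_0}\le\mathsf s\le L_0(\lambda_-+h),\qquad \frac{\lambda_+-h}{L_0}\le1-\mathsf s\le L_0(\lambda_++h).
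\end{equation}
Put $\ck=(1+2L_4h)\,\mathsf s-L_4h$, and transform the polynomials $q_a$ in the same way.

\emph{Step 4.} Check (A1)--(A6) with the constant $K$, and return the atlas.
\end{alg}

\begin{rem}[Running time]\label{rem:time}
We take $\rho$ and $h$ rational. Step~2 examines at most $|\bP|^{d+1}$ tuples for each $a$. We compute $\sigma$ and $Y$ to precision $h^2$, and the error terms below absorb this rounding. The charts are then rational.

Step~3 is a linear program in the values of $\mathsf s$ and the coefficients of the $q_a$. The only nonlinear condition is the last one in (A3). We replace it by $dq_a(0)(1,\vec v)\ge2/L_3$ for all $\vec v$ in a fixed, sufficiently fine rational net of the unit ball, which implies it.

In Step~4, condition (A5) is checked by breadth-first search. The first inequality of (A1) involves the constant $\omega_d$. We accept it only when it is certified at precision $h^{d+3}$, and below it holds with room to spare. The other conditions are checked exactly. So the algorithm runs in polynomial time, and anything it returns is a $(K,h)$-atlas.
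\end{rem}

\subsection{Proof of Theorem~\ref{thm:complete}}
Let $f:\bP\to M$ be $\varepsilon$-faithful, with $\varepsilon\le h^{3d/2+1}$ and $h$ small. Then $\ell\le h^3$ and $\varepsilon\le h^4$. By Lemma~\ref{lem:dense}, $f(\bP)$ is $Ch^3$-dense, and in particular $h\ge1/|\bP|$. We show that no step fails. Once a constant $L_i$ has been chosen, $C$ may depend on it. It never depends on $K$.

\step{Distance to the boundary}
Minimal elements have $t\circ f\le Ch^3$. Below each $a$ there is a minimal element, and by \eqref{eq:basic} its image is within $Ct(f(a))$ of $f(a)$. Proposition~\ref{prop:psi} thus shows that $\mathsf s=t\circ f$ satisfies \eqref{eq:lp} for a suitable $L_0$.

\step{The charts}
Let $a\in\bP_*$. By Proposition~\ref{prop:psi}, the elements with $\psi(a,\cdot)\le L_1h$ are mapped within $CL_1h$ of $f(a)$. If $L_2$ is large, Lemma~\ref{lem:coord}(iii) gives coordinates at $f(a)$, of radius $O(h)$, that contain these points and the diamonds between them for both $g$ and $\eta$. Let $hx_c$ be the coordinate vector of $f(c)$. By \eqref{eq:faithful} and Lemma~\ref{lem:flat}, any two of these elements satisfy
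\begin{equation}\label{eq:flatcounts}
h^{-d}\rn(b,c)=V_\eta(x_b,x_c)+O(h^2+\varepsilon h^{-d/2}+\varepsilon^2h^{-d})=V_\eta(x_b,x_c)+O(h^2).
\end{equation}
On $W_a$ the vectors $x_c$ are bounded independently of $L_1$. Take a large constant $R$, and choose $z_i$ with $x_{z_i}=Rz_i^*+O(h^2)$. These anchors meet the requirements of Step~2 when $L_1\ge CR$. So the search succeeds.

Now consider whichever anchors the algorithm finds. By Lemma~\ref{lem:tri}, $G$ has Lorentzian signature. The matrix $YZ^{-1}$ is bounded together with its inverse, preserves $\eta$ up to $O(h^2)$, and preserves time orientation. Apply it to the coordinates and call the result $\Phi_a$. Then
\begin{equation}\label{eq:Phi}
g=\eta+O(h^2)\ \text{ in the coordinates }\Phi_a,\qquad \phi_a(c)=\Phi_a(f(c))+O(h^3)\quad(c\in W_a).
\end{equation}

\step{Conditions (A1) and (A4)}
The function $V_\eta$ is $O(h^{d-1})$-Lipschitz on $B(Ch)\times B(Ch)$. So (A1) follows from \eqref{eq:flatcounts}, \eqref{eq:Phi} and Proposition~\ref{prop:psi}. Condition (A4) follows from \eqref{eq:Phi} and Lemma~\ref{lem:flat}(i).

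\step{Condition (A2)}
Work in the coordinates $\Phi_a$. For $K$ large, every element mapped into $B(3h/K)$ belongs to $W_a$. For $u\in B(2h/K)$ let $\Diamond_u$ be the Minkowski diamond with tips $u\pm h^3e_0$. By Lemma~\ref{lem:flat}, it lies between the $g$-diamonds with tips $u\pm(1-Ch^2)h^3e_0$ and $u\pm(1+Ch^2)h^3e_0$. Since $\varepsilon h^{-3d/2}\le h$, \eqref{eq:faithful} shows that it contains $(1+O(h))\rho|\Diamond_0|$ points of $f(\bP)$.

Let $Q$ be a cube of side $h^2+O(h^3)$ in $B(3h/(2K))$. Integrate this count over $u$ in the two cubes obtained by moving the faces of $Q$ inward and outward by $h^3$. By Fubini's theorem, the two integrals bound $|\Diamond_0|$ times the number of points in $Q$ from below and from above. So $Q$ contains $(1+O(h))\rho h^{2d}$ points. With \eqref{eq:Phi} this proves the first part of (A2). The second part follows from the density of $f(\bP)$.

\step{Conditions (A3) and (A6)}
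By Lemma~\ref{lem:coord}(iii) and \eqref{eq:Phi}, the function $t\circ f$ and the Taylor polynomials of $t$ form a feasible point of the linear program when $L_3$ is large. Let $\mathsf s$ be the solution that the algorithm finds. Then $\ck$ satisfies (A3). Since both $\mathsf s$ and $t\circ f$ satisfy \eqref{eq:lp},
\begin{equation}\label{eq:clocks}
L_0^{-2}\,t\circ f-2h\ \le\ \mathsf s\ \le\ L_0^2\,t\circ f+2L_0h,
\end{equation}
and the same holds for $1-\mathsf s$ and $1-t\circ f$.

By \eqref{eq:lp}, there is a constant $L'$, depending on $L_0$ and $L_2$, such that $\bP_*$ contains every element with $L'h\le t\circ f\le1-L'h$. If $L_4$ is large, \eqref{eq:clocks} gives
\begin{equation}\label{eq:deep}
2L'h\le t\circ f\le1-2L'h\qquad\text{on }\bP_{[-h,1+h]}.
\end{equation}
So $\bP_{[-h,1+h]}\subseteq\bP_*$. By \eqref{eq:clocks} again, the elements outside $\bP_{[2h,1-2h]}$ are mapped within $Ch$ of $\partial M$. Lemma~\ref{lem:dense}(ii) now gives (A6).

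\step{Condition (A5)}
Let $a\preceq b$ in $\bP^\circ$. Cut a causal curve from $f(a)$ to $f(b)$ into $\lfloor K^7/h\rfloor$ arcs of length at most $Ch/K^7$. Replace each intermediate division point by an element whose image is within $Ch^3$ of it. These elements lie in $\bP_*$, by \eqref{eq:deep} and because $t$ is monotone along the curve. By Proposition~\ref{prop:psi}, \eqref{eq:Phi} and Lemma~\ref{lem:flat}(i), consecutive elements form forward steps when $K$ is large.

If $a,b\in\bP_{[1/3,2/3]}$, then by \eqref{eq:clocks} their images are at distance at least $1/C$ from $\partial M$. Join them by a curve of length at most $C$ that stays at distance at least $1/C$ from $\partial M$, and discretize it in the same way. By \eqref{eq:clocks} the resulting elements lie in $\bP^\circ$. \qed

\section{From clusters to a manifold}\label{sec:glue}

From now on $\bP$ is an arbitrary causal set with a $(K,h)$-atlas, and no spacetime is given. Constants depend only on $d$ and $K$, and $h$ is small. We write $O_*(h^j)$ for a smooth function whose derivatives of each order $m\ge0$ are bounded by $C_mh^j$. For $a,b\in\bP_*$ put
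\[
r:=h/K^3,\qquad u_a:=\phi_a/r,\qquad X_a:=\{c\in W_a:|u_a(c)|\le10\},
\]
and write $a\sim b$ if $X_a\cap X_b\ne\varnothing$. By (A2), $u_a(X_a)$ is $O(h^2)$-dense in $B(10)$.

\begin{lemma}[Transition maps]\label{lem:trans}
If $a\sim b$, then $X_a\subseteq W_b$, and there is an affine map $A_{ba}$ with
\[
u_b=A_{ba}\circ u_a+O(h^2)\quad\text{on }X_a .
\]
This map and its inverse have bounded coefficients. It preserves time orientation, and $A_{ba}^*\eta=\eta+O(h^2)$. We take $A_{aa}$ to be the identity.
\end{lemma}

\begin{proof}
By (A1), a common element of $X_a$ and $X_b$ is within $\psi$-distance $h/4$ of both $a$ and $b$. So $\psi(a,b)\le h/2$, and every $c\in W_a$ with $|\phi_a(c)|\le h/(4K)$ lies in $W_b$. This includes $X_a$.

By (A2), choose anchors with $\phi_a(z_i)=hz_i^*/(4K)+O(h^3)$. They lie in $W_a\cap W_b$. As $K$ is large, $\phi_a(X_a)$ lies uniformly in their timelike future. By (A1), Lemma~\ref{lem:tri} applies to $\phi_a/h$, with a matrix $Z$. It bounds $|\det G|$ from below, so the lemma applies also to $\phi_b/h$, with a matrix $Z'$. The quantities $G$ and $p(c)$ depend only on the order, and so are the same in both cases. Comparing the two conclusions gives $A_{ba}$, with linear part $Z'Z^{-1}$.
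\end{proof}

Let $S\subseteq\bP_*$ be a maximal set whose elements are at $\psi$-distance at least $r/(2K)$ from each other. By (A1), each $c\in\bP_*$ has some $c^*\in S$ with $|u_{c^*}(c)|\le1$, and we fix one. The elements $b\in S$ with $b\sim a$ lie in $W_a$, and their images under $\phi_a$ are $h/C$-separated. So there are $O(1)$ of them. By (A2) each $X_a$ has at least $\rho h^d/C$ elements. Hence (A6) gives
\begin{equation}\label{eq:S}
|S|\le Ch^{-d}.
\end{equation}

\begin{prop}\label{prop:glue}
There are a smooth Lorentzian $d$-manifold $(N,g)$, a smooth function $t$ on $N$, a map $f:\bP_*\to N$, and charts $\kappa_a:N_a\to B(2)$, $a\in S$, that cover $N$ and have the following properties.
\begin{enumerate}
\item[(G1)] In the chart $u=\kappa_a$ we have $g=r^2(\eta+O_*(h^2))$ and $t=q_a(ru)+O_*(h^3)$. If $N_a$ meets $N_b$, then $a\sim b$.
\item[(G2)] Let $c\in\bP_*$. If $c\in X_a$ and $|u_a(c)|\le7/4$, then $f(c)\in N_a$. If $f(c)\in N_a$, then $c\in X_a$ and $\kappa_a(f(c))=u_a(c)+O(h^2)$.
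\item[(G3)] If $0\le t(x)\le1$, then there is $c\in\bP_*$ with $x\in N_{c^*}$ and $\kappa_{c^*}(x)=u_{c^*}(c)+O(h^2)$.
\end{enumerate}
\end{prop}

\begin{proof}
Throughout the proof $a,b,b'$ range over $S$.

\step{Patches in Euclidean space}
Let $\chi:\R^d\to[0,1]$ be smooth, equal to $1$ on $B(7)$, and supported in $B(8)$. Put $\theta(u)=\chi(u)(u,1)\in\R^{d+1}$. Let $\mathbb E=(\R^{d+1})^S$. For $x\in\mathbb E$, let $x_b$ be its block of index $b$, and let $\kappa_b(x)\in\R^d$ be the first $d$ entries of $x_b$. Define $\Theta:\bP\to\mathbb E$ and $E_a:\R^d\to\mathbb E$ by
\[
\Theta(c)_b=\begin{cases}\theta(u_b(c)),&c\in X_b,\\0,&\text{otherwise,}\end{cases}
\qquad
E_a(u)_b=\begin{cases}\theta(A_{ba}u),&b\sim a,\\0,&\text{otherwise.}\end{cases}
\]
Then $E_a=O_*(1)$, and $\kappa_a(E_a(u))=u$ on $B(7)$. Lemma~\ref{lem:trans} gives
\begin{equation}\label{eq:data}
\Theta(c)=E_a(u_a(c))+O(h^2)\qquad(c\in X_a).
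\end{equation}

\step{Neighboring patches almost coincide}
Let $a\sim b$. We claim that on $U_{ab}:=\{u\in B(4):|A_{ba}u|<4\}$,
\begin{equation}\label{eq:cocycle}
E_b(A_{ba}u)=E_a(u)+O_*(h^2),\qquad q_b(rA_{ba}u)=q_a(ru)+O_*(h^3).
\end{equation}
Fix $u\in U_{ab}$. The set $u_a(X_a\cap X_b)$ is $O(h^2)$-dense in a ball of radius $1/C$ about $u$. If a polynomial of degree at most two is $O(\delta)$ on such a set, then its coefficients are $O(\delta)$. By (A3) and Lemma~\ref{lem:trans}, this proves the second claim. It also shows that $A_{b'b}A_{ba}-A_{b'a}$ has coefficients $O(h^2)$ whenever $b'\sim a$ and $b'\sim b$. That proves the first claim for those blocks $b'$.

Suppose $b'\sim a$ and $b'\not\sim b$. Take $c\in X_a\cap X_b$ with $u_a(c)=u+O(h^2)$. Then $c\in W_{b'}\setminus X_{b'}$, so $|A_{b'a}u|>9$. Thus the block $b'$ of both sides vanishes near $u$. The case $b'\sim b$, $b'\not\sim a$ is symmetric, and all remaining blocks vanish identically.

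\step{A defining function}
Let $\varpi:\R^{d+1}\to[0,1]$ be smooth, equal to $1$ on $B(2)\times[\frac34,\frac54]$, and compactly supported in $B(3)\times(\frac12,\frac32)$. For a small constant $\delta_0<1/4$ define
\[
\mathcal T_a:=\{E_a(u)+y:\ u\in B(2),\ y\in\ker\kappa_a,\ |y|<\delta_0\}.
\]
This is the open set on which $|\kappa_ax|<2$ and $|x-E_a(\kappa_ax)|<\delta_0$. On $\mathcal T=\bigcup_a\mathcal T_a$ put
\[
w_b(x):=\frac{\varpi(x_b)}{\sum_{b'}\varpi(x_{b'})},\qquad H(x):=x-\sum_bw_b(x)\,E_b(\kappa_bx).
\]
On $\mathcal T_a$ we have $\varpi(x_a)=1$, and $\varpi(x_b)=0$ unless $b\sim a$. So the derivatives of $w_b$ and $H$ are bounded in operator norm, independently of $\dim\mathbb E$.

Let $x=E_a(u)$ with $u\in B(2)$, and suppose $x\in\operatorname{supp}w_b$. Then $\chi(A_{ba}u)>1/2$ and $\chi(A_{ba}u)|A_{ba}u|<3$. This forces first $\chi(A_{ba}u)=1$ and then $|A_{ba}u|<3$. So $u\in U_{ab}$, and $\kappa_b\circ E_a=A_{ba}$ near $u$. Using \eqref{eq:cocycle} and $\sum_bDw_b=0$, we obtain
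\begin{equation}\label{eq:H}
H\circ E_a=O_*(h^2),\qquad DH(x)=I-Q+O(h^2),
\end{equation}
where
\[
Q:=DE_a(u)\sum_bw_b(x)\,(DA_{ba})^{-1}\kappa_b .
\]
Since $Q\,DE_a(u)=DE_a(u)$, the operator $Q$ is a projection onto the range $T$ of $DE_a(u)$. Thus $I-Q$ has kernel $T$, and $|(I-Q)y|\ge\operatorname{dist}(y,T)$ for all $y$. In particular its nonzero singular values are at least $1$.

\step{The manifold}
If $\delta_0$ and $h$ are small, it follows that at every point of $\mathcal T$ the matrix $DH\,DH^\top$ has $d$ eigenvalues below $1/4$ and all others above $3/4$. Let $\Pi(x)$ be the spectral projection for the large eigenvalues. By the contour integral formula it is smooth, with bounded derivatives. Define
\[
N:=\{x\in\mathcal T:\Pi(x)H(x)=0\},\qquad N_a:=N\cap\mathcal T_a .
\]

Fix $u_0\in B(2)$ and let $\Pi_0=\Pi(E_a(u_0))$. For $x=E_a(u)+y\in\mathcal T_a$ with $u$ near $u_0$ we have $\|\Pi(x)-\Pi_0\|<1$. The defining equation is then equivalent to
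\[
\Pi_0\Pi(x)H(x)=0 .
\]
Its left side takes values in the range of $\Pi_0$, which has the same dimension as $\ker\kappa_a$. By \eqref{eq:H}, the left side is $O_*(h^2)$ on $\{y=0\}$, and its derivative in $y$ at $(u_0,0)$ is $I-Q+O(h^2)$. Because $\kappa_aDE_a=I$, every $y\in\ker\kappa_a$ satisfies $\operatorname{dist}(y,T)\ge|y|/C$. So this derivative has a bounded inverse.

Fix $\delta_0$ small. The implicit function theorem gives, for each $u\in B(2)$, exactly one solution $y=y_a(u)$ with $|y|<\delta_0$. It is smooth and $O(h^2)$, and repeated differentiation of the equation gives $y_a=O_*(h^2)$. Therefore $N$ is an embedded $d$-dimensional submanifold of $\mathbb E$, and $\kappa_a:N_a\to B(2)$ is a chart with inverse $E_a+y_a$.

\step{Proof of (G1)}
On $N$ define
\[
g:=r^2\sum_bw_b\,\kappa_b^*\eta,\qquad t:=\sum_bw_b\,q_b(r\kappa_b).
\]
Near a point of $N_a\cap\operatorname{supp}w_b$, the argument before \eqref{eq:H} shows that $u\in U_{ab}$ and $\kappa_b=A_{ba}u+O_*(h^2)$. The formula for $g$ follows from Lemma~\ref{lem:trans}. The formula for $t$ follows from \eqref{eq:cocycle}, since the derivatives of $q_b(r\,\cdot)$ are $O(h)$. If $x\in N_a\cap N_b$, then $\varpi(x_b)=1$, and so $b\sim a$.

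\step{Proof of (G2) and (G3)}
For $c\in\bP_*$ put $f(c):=(E_{c^*}+y_{c^*})(u_{c^*}(c))$. By \eqref{eq:data}, $f(c)=\Theta(c)+O(h^2)$. If $c\in X_a$ and $|u_a(c)|\le7/4$, then $f(c)=E_a(u_a(c))+O(h^2)$, which lies in $\mathcal T_a$. If $f(c)\in N_a$, then $\Theta(c)_a=(\kappa_a(f(c)),1)+O(h^2)$. These two observations prove (G2).

Let $x\in N_a$ with $0\le t(x)\le1$. Choose $c\in X_a$ with $u_a(c)=\kappa_a(x)+O(h^2)$. By (A3) and (G1), $\ck(c)=t(x)+O(h^3)$. So $c\in\bP_*$ by (A6). Two applications of \eqref{eq:data} give $x=E_{c^*}(u_{c^*}(c))+O(h^2)$, which proves (G3).
\end{proof}

\section{From the manifold to a sprinkling}\label{sec:final}

Put $M:=t^{-1}[0,1]\subseteq N$. We show that $M$ has bounded geometry, and that it reproduces first the counts and then the order of $\bP$.

\step{The slab}
By (G3), $M$ is a closed subset of the compact set $\bigcup_a\{x\in N_a:|\kappa_a(x)|\le5/4\}$. By (A3), (G1) and (G2), $t\circ f=\ck+O(h^3)$. So $f(\bP^\circ)\subseteq M$, and $M\ne\varnothing$ by (A6). In the coordinates $r\kappa_a$, property (G1) gives
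\[
g=\eta+O(h^2),\quad \partial g=O(h),\quad \partial^2g=O(1),\quad \partial t=\partial q_a(0)+O(h),\quad \partial^2t,\ \partial^3t=O(1).
\]
By (A3) the gradient of $t$ is uniformly timelike. Hence $M$ is a slab, $\partial_0$ is future directed, and $\hat g$ is comparable to the Euclidean metric in these coordinates. Moreover $\beta^{\pm1}$, $|\mathrm{Rm}|$, $|\nabla^2t|$ and $|\nabla^3t|$ are $O(1)$. By \eqref{eq:S}, $\vol M\le C$.

\step{Coordinates adapted to an element}
For $b\in\bP_*$ put $\Phi_b:=r\,(A_{bb^*}\circ\kappa_{b^*})$ on $N_{b^*}$. These coordinates satisfy the hypothesis of Lemma~\ref{lem:flat}, and their domain contains the ball of radius $h/C$ about $f(b)$. By (G2) and Lemma~\ref{lem:trans},
\begin{equation}\label{eq:adapted}
c\in\bP_*,\ f(c)\in N_{b^*}\quad\Longrightarrow\quad c\in W_b\ \text{ and }\ \phi_b(c)=\Phi_b(f(c))+O(h^3).
\end{equation}
This applies to $c=b$. It also applies whenever $(b,c)$ is a step. Indeed, (A1) then gives $c\in W_{b^*}$ and $|u_{b^*}(c)|\le1+1/K+O(h^2)$, so $f(c)\in N_{b^*}$ by (G2).

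\subsection{Number}
Let $\nu$ be $\rho^{-1}$ times the counting measure on $\bP$.

\begin{lemma}\label{lem:number}
There is a measure $\pi$ on $\bP^\circ\times M$, carried by pairs $(c,x)$ with $\D{f(c)}x\le Ch^2$, whose marginals are at most $\nu$ and $\vol$. Its total mass is within $Ch$ of both $\nu(\bP)$ and $\vol M$.
\end{lemma}

\begin{proof}
By (G3) and the bounded overlap of the charts, $M$ has a partition of unity $(\zeta_a)_{a\in S}$ in which $\zeta_a$ is $C/h$-Lipschitz and supported in $\{x\in N_a:|\kappa_a(x)|<3/2\}$. For $a\in S$ and a grid cube $Q$ of side $h^2$ that meets $B(8r/5)$, put
\[
P_{a,Q}=\phi_a^{-1}(Q),\qquad R_{a,Q}=\{x\in N_a:r\kappa_a(x)\in Q\}.
\]
By \eqref{eq:S} there are $O(h^{-2d})$ such pairs $(a,Q)$. Call a pair \emph{inner} if $R_{a,Q}$ meets $\{3h/2\le t\le1-3h/2\}$.

For an inner pair, $R_{a,Q}\subseteq M$ and $P_{a,Q}\subseteq\bP^\circ$. By (G2), $f(P_{a,Q})\cup R_{a,Q}$ has diameter $O(h^2)$, so $\zeta_a$ varies by $O(h)$ on it. By (A2) and (G1), both $\nu(P_{a,Q})$ and $\vol R_{a,Q}$ equal $(1+O(h))h^{2d}$. Hence the measures $(\zeta_a\circ f)\,\nu$ on $P_{a,Q}$ and $\zeta_a\vol$ on $R_{a,Q}$ have masses that differ by $O(h^{2d+1})$. Scale down the heavier one so that the masses agree, and couple the two. Let $\pi$ be the sum of these couplings over all inner pairs.

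The marginal bounds hold because $\sum_a\zeta_a=1$. Scaling loses total mass $O(h)$. By (G2), the inner pairs account for all of $\nu$ on $\bP_{[2h,1-2h]}$ and all of $\vol$ on $\{2h\le t\le1-2h\}$. The remaining masses are $O(h)$, by (A6) and Lemma~\ref{lem:coord}(i).
\end{proof}

\begin{cor}
$M$ is a $\Lambda'$-slab, where $\Lambda'$ depends only on $d$ and $K$.
\end{cor}

\begin{proof}
Only the volume and the diameter remain to be checked. Lemma~\ref{lem:number} and (A6) give $\vol M\ge1/K-Ch$.

For a step $(b,c)$ inside $\bP^\circ$, the coordinate segment from $f(b)$ to $f(c)$ has length $O(h)$. Along it $t$ is affine up to $O(h^2)$, so the segment lies in $M$. By (A5), any two points of $f(\bP_{[1/3,2/3]})$ are joined by a curve in $M$ of length at most $C$. Every point of $M$ is within $C$ of the slice $\{t=1/2\}$. By (G3), every point of that slice is within $Ch^3$ of $f(\bP_{[1/3,2/3]})$. So $M$ is connected and has diameter at most $C$.
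\end{proof}

\subsection{Order}
The results of Section~\ref{sec:cone} now apply to $M$.

\begin{lemma}\label{lem:order}
There is a constant $C_1$ such that for all $a,b\in\bP^\circ$,
\[
\Delta(f(a),f(b))>C_1h^2\quad\Longrightarrow\quad a\preceq b\quad\Longrightarrow\quad\Delta(f(a),f(b))\ge-C_1h^2 .
\]
\end{lemma}

\begin{proof}
The field $\partial_t$ is uniformly timelike in the coordinates $\Phi_c$, and $\gap$ is superadditive. So a displacement by $s\partial_t$ has gap at least $s/C$ in these coordinates.

\step{From the order to a causal curve}
Let $a\preceq b$. Take forward steps $a=c_0,\dots,c_m=b$ with $m\le C/h$, as in (A5), and put $x_i=f(c_i)$. By \eqref{eq:adapted}, $\gap(x_{i+1}-x_i)\ge-Ch^3$ in the coordinates $\Phi_{c_i}$. Hence $t(x_{i+1})\ge t(x_i)-Ch^3$. Summing from both ends gives $h/2\le t(x_i)\le1-h/2$ for all $i$.

By Lemma~\ref{lem:flat}(i), there is $\delta=O(h^3)$ with $x_i-\delta\partial_t\le x_{i+1}$ for all $i$. Put $s_i=2(m-i)\delta=O(h^2)$. Lemma~\ref{lem:shift} gives
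\[
D_{s_i}x_i\le D_{s_{i+1}}(x_i-\delta\partial_t)\le D_{s_{i+1}}x_{i+1}.
\]
Therefore $D_{s_0}f(a)\le f(b)$, which is the second implication.

\step{From a causal curve to the order}
Suppose $\Delta(f(a),f(b))>C_1h^2$, so that $y_0:=f(a)+C_1h^2\partial_t\le f(b)$. We choose a small constant $\tau$, then a large constant $L$, and then $C_1$. Along a causal curve take points $y_0\le y_1\le\dots\le y_m=f(b)$, with $t$-increments at most $\tau h$ and $m\le2/(\tau h)$. Put
\[
x_{-1}:=f(a),\qquad x_i:=D_{L(m-i)h^3}\,y_i\quad(0\le i\le m).
\]
Lemma~\ref{lem:shift} gives $x_i+Lh^3\partial_t\le x_{i+1}$ for $0\le i<m$. The same holds for $i=-1$ once $C_1$ is large.

By (G3), choose $c_i\in\bP_*$ with $f(c_i)$ within $Ch^3$ of $x_i$, taking $c_{-1}=a$ and $c_m=b$. By \eqref{eq:basic}, a causal curve from $x_i$ through $x_i+Lh^3\partial_t$ to $x_{i+1}$ has length at most $C\tau h$. For $\tau$ small, this curve and the point $f(c_{i+1})$ lie in the domain of $\Phi_{c_i}$. By Lemma~\ref{lem:flat}(i) and \eqref{eq:adapted}, $c_{i+1}\in W_{c_i}$ and
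\[
\gap\phi_{c_i}(c_{i+1})\ge(L/C-C)h^3\ge Kh^3
\]
when $L$ is large. So $c_i\preceq c_{i+1}$ by (A4), and $a\preceq b$ by transitivity.
\end{proof}

\subsection{Coarse-graining}

\begin{proof}[Proof of Theorem~\ref{thm:sound}]
We may assume $\rho'h\le1$.

\step{Poisson approximation}
A Bernoulli variable and a Poisson variable with the same mean $p$ can be coupled to differ with probability at most $p^2$. So the coarse-graining of $\bP$ equals a Poisson process on $\bP$ of intensity $\rho'\nu$, except with probability at most $|\bP|(\rho'/\rho)^2\le K(\rho')^2/\rho$. By (A2), a cube of side $h^2$ contains at least one and at most $2\rho h^{2d}$ elements. Hence $1/\rho\le2h^{2d}$, and this probability is $O(\rho'h)$.

\step{The coupling}
Let $\{(c_i,x_i)\}$ be a Poisson process on $\bP^\circ\times M$ of intensity $\rho'\pi$, with $\pi$ from Lemma~\ref{lem:number}. Its two projections can be completed to Poisson processes of intensities $\rho'\nu$ and $\rho'\vol$ by adding independent points. With probability $1-O(\rho'h)$ no point is added.

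By Lemma~\ref{lem:slack}, $\Delta(f(c_i),f(c_j))=\Delta(x_i,x_j)+O(h^2)$. Let $C_2$ be a large constant. By the same lemma, the expected number of pairs $i\ne j$ with $|\Delta(x_i,x_j)|\le C_2h^2$ is $O((\rho')^2h^2)=O(\rho'h)$. If there is no such pair, Lemmas~\ref{lem:slack} and~\ref{lem:order} give, for all $i\ne j$,
\[
c_i\preceq c_j\iff\Delta(x_i,x_j)>0\iff x_i\le x_j .
\]
So $c_i\mapsto x_i$ is an isomorphism from the coarse-graining onto the sprinkling.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
For large $j$, the tolerance in (i) satisfies $\varepsilon^{2/(3d+2)}\le h\le h_0$. So (i) implies (ii), by Theorem~\ref{thm:complete}.

Assume (ii), and condition on an accepted $\bP_j^\alpha$. Coarse-grain it once more, to the density $\rho_j''=(\rho_j')^{1/(3d+4)}$. Then $\rho_j''h\to0$. By Theorem~\ref{thm:sound} and Lemma~\ref{lem:poisson}, with probability tending to one the result embeds in a $\Lambda'$-slab with tolerance $C(\log\rho_j''/\rho_j'')^{1/2}$. Two successive coarse-grainings form a single one. So (i) holds with the exponent $\alpha/(3d+4)$ and the constant $\max\{\Lambda',C\}$.
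\end{proof}

\appendix

\section{Auxiliary results}\label{app}

We use the following classical facts about a closed Riemannian manifold of given dimension with $|\mathrm{sec}|\le L$, diameter at most $L$ and volume at least $1/L$. Its volume is bounded above, by Bishop's inequality. Its injectivity radius is bounded below~\cite{Che70}. Each point has harmonic coordinates, on a ball of radius bounded below, in which the metric, its inverse and its first derivatives are bounded~\cite{JK82}. All these bounds depend only on $L$ and the dimension. In dimension one they are trivial.

\begin{proof}[Proof of Lemma~\ref{lem:coord}]
Part (i) follows from the identities
\[
\partial_t\gamma=-2\beta\,\nabla^2t|_{T\Sigma},\qquad d(\beta^{-1})=-2\,\nabla^2t(\nabla t,\cdot).
\]

\step{Product charts}
The slices have bounded second fundamental form, so the Gauss equation bounds the curvature of $(\Sigma,\gamma_0)$. By (i), its diameter is at most $C$ and its volume is at least $1/C$. Hence $\vol M\le C$, and we may use harmonic coordinates for $\gamma_0$.

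The $t$-derivative of the Levi-Civita connection of $\gamma_t$ is linear in the tangential covariant derivative of $\partial_t\gamma$. The latter is bounded, because $\nabla^2t$ and $\nabla^3t$ are. So the Christoffel symbols of every $\gamma_t$ are bounded in these coordinates. Together with the two identities above, this bounds $\partial g$.

\step{Normal coordinates}
Use the exponential map of $g$ at $x$, with an orthonormal frame whose first vector is $\beta^{-1/2}\partial_t$. The Christoffel symbols of $g$ are bounded in a product chart. So for $v\in B(R)$ the geodesic with initial velocity $v$ stays in the interior of $M$ for unit time. In that chart, parallel transport $P_v$ along it is $I+O(R)$.

The Jacobi equation and the curvature bound give $(d\exp_x)_v=P_v(I+O(R^2))$. Hence $\exp_x^*g=\eta+O(R^2)$. The differential of $\exp_x$ is also within $O(R)$ of a constant matrix with bounded inverse. So $\exp_x$ is bi-Lipschitz on $B(R)$, and its image contains the ball of radius $R/C$. The statement about $t$ is Taylor's formula along geodesics, with $|\nabla^3t|\le\Lambda$.
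\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:poisson}]
Take a $1/\rho$-net of $M$ with at most $C\rho^d$ points. Consider the futures, pasts and diamonds of the net points. Consider also the shells $\{|\Delta(\cdot,y)|\le C/\rho\}$ of the net points $y$, and their time-reversed versions. These are at most $C\rho^{2d}$ sets, and each shell has volume at most $C/\rho$.

A Poisson variable $X$ with mean $m$ satisfies $\mathbb P(|X-m|\ge\sqrt{2ms}+s)\le2e^{-s}$. Take $s=C\log\rho$ and use a union bound. With probability at least $1-1/\rho$, each of these sets $J$ contains
\[
\rho\vol J+O\big(\sqrt{\rho\vol J\,\log\rho}+\log\rho\big)
\]
points. In particular each shell contains $O(\log\rho)$ points.

By Lemma~\ref{lem:slack}, an arbitrary future, past or diamond differs from one defined by net points only inside two shells. So the same estimate holds for it, with a larger constant. This is \eqref{eq:faithful}.
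\end{proof}

\end{document}
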